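\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=13cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}

\title{A short construction of the integral perfectoid modular curve}
\author{Claude}
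\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lurie and Rodr\'iguez Camargo that the Katz--Mazur modular curves form, at infinite level, an integral perfectoid model of Scholze's modular curve. The factorization $[p]=VF$ and Nakayama's lemma reduce the surjectivity of Frobenius to one observation: in characteristic $p$, an elliptic curve over the dual numbers whose $p$-torsion has a Drinfeld basis is constant.
\end{abstract}

\section*{Introduction}

Let $p$ be any prime and $N\geq 3$ an integer not divisible by $p$. We write $\Z_p^{cyc}$ for the $p$-adic completion of $\bigcup_n\Z_p[\zeta_{p^n}]$ and put $\Z_p^{cyc}[\mu_N]=\Z_p^{cyc}[T]/\Phi_N(T)$, where $\Phi_M$ is the $M$-th cyclotomic polynomial. A hat means $p$-adic completion, $A^\circ$ is the ring of power bounded elements of a Tate ring $A$, and $k[\eps]$ is the ring of dual numbers over a field $k$.

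For each $n\geq0$, Katz and Mazur \cite{KM} define an affine modular curve $Y(Np^n)$ over $\Z_p$ of full level $Np^n$, together with a compactification $X(Np^n)$. Let $\fX(Np^n)$ be the $p$-adic completion of $X(Np^n)$ and $\cX(Np^n)$ its adic generic fiber. Scholze's perfectoid modular curve \cite[Theo. III.1.2]{Sch} is the perfectoid space characterized by
\[
\cX(Np^\infty)\sim\varprojlim_n\cX(Np^n).
\]
Our purpose is to give a simpler proof of the main theorem of \cite{RC}, namely Theorem 0.1 of that paper in its precise form, Theorem 2.2. The terminology is recalled in Section \ref{SecModel}.

\begin{theo}\label{Main}
The limit $\fX(Np^\infty)=\varprojlim_n\fX(Np^n)$ is a $p$-adic perfectoid formal scheme over $\Spf\Z_p^{cyc}[\mu_N]$, and there is a natural isomorphism $\fX(Np^\infty)_\eta\cong\cX(Np^\infty)$. If $\Spf\widehat R_\infty$ is the inverse image in $\fX(Np^\infty)$ of an affine open subscheme of some $X(Np^n)$, then
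\[
\widehat R_\infty=\bigl(\widehat R_\infty[1/p]\bigr)^\circ
\quad\text{and}\quad
(\Spf\widehat R_\infty)_\eta=\Spa\bigl(\widehat R_\infty[1/p],\widehat R_\infty\bigr).
\]
\end{theo}

The difficulty is to show that Frobenius is surjective modulo $p$, and we know of two earlier approaches. Lurie \cite{Lur}, who first proved integral perfectoidness, treats the ordinary locus and then crosses the supersingular points with a mixed characteristic form of Kunz's theorem. Rodr\'iguez Camargo \cite{RC} follows the completed local rings up the tower, using Serre--Tate coordinates, Lubin--Tate theory or the Tate curve according to the type of point, and concludes by faithfully flat descent. The supersingular deformation rings at infinite level had been described before by Weinstein \cite{Wei}.

Here we work directly with the coordinate rings $A_n$ of the affine curves $Y(Np^n)$. Let $n\geq1$, let $C\subset A_{n+1}/p$ be the subring of $p$-th powers, and let $B$ be the subring generated by $C$ and $A_0$. There are three steps:
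\begin{itemize}
\item The ring $B$ contains the image of $A_n$, because $[p]=VF$.
\item If $B\neq C$, Nakayama's lemma gives a map $B\to k[\eps]$ which is not constant on $A_0$. By the first step the resulting elliptic curve has a Drinfeld basis of its $p$-torsion, and this forces it to be constant. Hence $B=C$.
\item The $p$-th roots found in this way have no poles at the cusps, because the cusp divisor is normal.
\end{itemize}
Thus no deformation ring is computed, and neither descent nor a Kunz theorem is needed. The first two steps use only the moduli interpretation of the curves. The other facts taken from \cite{KM}, chiefly the normality of each curve and of its cusp divisor, are also used in \cite{RC}. No result of \cite{Lur}, \cite{RC} or \cite{Wei} enters the proof, and the existence of $\cX(Np^\infty)$ comes out as a consequence. We do not revisit the cohomological applications of \cite{RC}.

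Several ingredients are borrowed. The identity $[p]=VF$ is applied to the formal group at a supersingular point in \cite[Prop. 1.4]{RC}. The isomorphism $E\cong(E/H)^{(p)}$ for an \'etale subgroup $H$ of order $p$ is classical, and underlies the anticanonical tower of \cite{Sch}. The supersingular half of Lemma \ref{LemDual} is close to the rigidity argument of \cite[\S5.3]{KM}, and a tangent space computation of the same kind appears in \cite{Tem}. Our contribution is the use of the ring $B$, which makes this first order information sufficient. The final passage to the limit is routine and runs parallel to \cite[\S2]{RC}.

Section \ref{SecFinite} lists the facts we use about modular curves and extracts $p$-th roots at finite level. In Section \ref{SecModel} we deduce Theorem \ref{Main}, and then compare the finite level statement with those of \cite{Lur} and \cite{RC}.

\section{Frobenius on the Katz--Mazur modular curves}\label{SecFinite}

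\subsection*{The modular tower}

We abbreviate $Y_n=Y(Np^n)=\Spec A_n$ and $X_n=X(Np^n)$. For an elliptic curve $E/S$, a \emph{Drinfeld basis} of $E[p^n]$ is a pair $P,Q\in E[p^n](S)$ such that
\[
E[p^n]=\sum_{(a,b)\in(\Z/p^n\Z)^2}[aP+bQ]
\]
as Cartier divisors on $E$. We use the following facts from \cite{KM}.

\begin{enumerate}
\item[(M1)] The scheme $Y_0$ is a smooth affine curve over $\Z_p$ which represents elliptic curves with a basis of their $N$-torsion. If $\mathcal E/Y_0$ is the universal curve, then $Y_n$ is the closed subscheme of $\mathcal E\times_{Y_0}\mathcal E$ which represents Drinfeld bases of $\mathcal E[p^n]$. It is finite over $Y_0$, and the map $Y_{n+1}\to Y_n$ is $(P,Q)\mapsto(pP,pQ)$. See \cite[1.6.5, 3.5.1, 4.7.2, 5.5.7]{KM}.

\item[(M2)] The scheme $X_n$, the normalization of the projective $j$-line in $Y_n$, is normal, and is flat and projective over $\Z_p$. It contains $Y_n$ as the locus $j\neq\infty$. The maps $X_{n+1}\to X_n$ are finite and surjective, and the Weil pairing gives compatible maps $X_n\to\Spec\mathcal O_n$, where $\mathcal O_n=\Z_p[T]/\Phi_{Np^n}(T)$. See \cite[5.1.1, 5.6.3, \S8.6]{KM}.

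\item[(M3)] The reduced complement $D_n$ of $Y_n$ in $X_n$ is an effective Cartier divisor, and is a finite disjoint union of copies of $\Spec\mathcal O_n$. In particular it is normal and flat over $\Z_p$. See \cite[10.9.1]{KM}.
\end{enumerate}

For an elliptic curve $E$ over an $\F_p$-algebra, $E^{(p)}$ denotes its base change along the Frobenius of that algebra. The relative Frobenius $F:E\to E^{(p)}$ has degree $p$, and its dual $V:E^{(p)}\to E$ satisfies $VF=[p]$. The kernel of $F^r:E\to E^{(p^r)}$ is the divisor $p^r[0]$, cf. \cite[\S\S12.1--12.2]{KM}.

\subsection*{Drinfeld bases over the dual numbers}

The first lemma says that $Y_1\to Y_0$ kills tangent vectors in characteristic $p$.

\begin{lem}\label{LemDual}
Let $k$ be a field of characteristic $p$. Every ring homomorphism $A_1\to k[\eps]$ sends $A_0$ into $k$.
\end{lem}

\begin{proof}
The homomorphism classifies an elliptic curve $E/k[\eps]$, a basis of $E[N]$, and a Drinfeld basis $(P,Q)$ of $E[p]$. It is enough to find an elliptic curve $E'/k[\eps]$ with $E\cong E'^{(p)}$. Indeed, the Frobenius of $k[\eps]$ takes values in $k$, so $E$ is then the base change of a curve $E_0/k$. The basis of $E[N]$ also comes from $k$, as $E_0[N]$ is \'etale. Hence $A_0\to k[\eps]$ factors through $k$.

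Suppose first that $P$ or $Q$ is non-zero modulo $\eps$. Its $p$ multiples are disjoint sections and form a subgroup $H\cong\Z/p\Z$ of $E$. As $H\cap\ker F=0$, the product $H\times\ker F$ is a subgroup of $E[p]$ of order $p^2$, so it equals $E[p]$. The isogeny $E\to E/H\to(E/H)^{(p)}$ has degree $p^2$ and kills both factors. Therefore $E\cong E/E[p]\cong(E/H)^{(p)}$.

Suppose now that $P$ and $Q$ vanish modulo $\eps$, and let $T$ be a formal parameter along the zero section. Write $T(P)=x\eps$ and $T(Q)=y\eps$ with $x,y\in k$. Then $T(aP+bQ)=(ax+by)\eps$, and the divisor $E[p]$ has the equation
\[
\prod_{a,b\in\F_p}\bigl(T-(ax+by)\eps\bigr)
=T^{p^2}-\eps\,T^{p^2-1}\sum_{a,b\in\F_p}(ax+by)=T^{p^2},
\]
since each value of $a$ and of $b$ occurs $p$ times in the sum. Thus $E[p]=\ker F^2$ and $E\cong E/E[p]\cong(E^{(p)})^{(p)}$.
\end{proof}

\subsection*{The affine curve}

We need an elementary case of the fact that a finite, radicial and unramified morphism is a closed immersion.

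\begin{lem}\label{LemNak}
Let $C\subsetneq B$ be finitely generated $\F_p$-algebras such that $b^p\in C$ for all $b\in B$. Then there are a finite field $k$ and a surjective homomorphism $\tau:B\to k[\eps]$ with $\tau(C)\subset k$.
\end{lem}

\begin{proof}
The $C$-module $B/C$ is finite and non-zero. By Nakayama's lemma there is a maximal ideal $\mathfrak n\subset C$ such that $k=C/\mathfrak n\to B/\mathfrak nB$ is not surjective. The field $k$ is finite, hence perfect. So for each $b\in B/\mathfrak nB$ there is $c\in k$ with $b^p=c^p$, that is $(b-c)^p=0$. The finite $k$-algebra $B/\mathfrak nB$ is therefore $k\oplus\m$, with $\m$ a non-zero nilpotent ideal. Its quotient by any hyperplane of $\m$ containing $\m^2$ is $k[\eps]$.
\end{proof}

\begin{prop}\label{PropAffine}
For $n\geq1$, every element of $A_n$ becomes a $p$-th power in $A_{n+1}/p$.
\end{prop}

\begin{proof}
Put $\Lambda=A_{n+1}/p$ and $C=\{a^p:a\in\Lambda\}$. Let $B\subset\Lambda$ be the subring generated by $C$ and the image of $A_0$. Both $C$ and $B$ are finitely generated over $\F_p$.

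We first show that $A_n$ maps into $B$. Let $E/B$ be the pullback of $\mathcal E$, and let $P,Q\in E(\Lambda)$ be the universal Drinfeld basis of level $p^{n+1}$. The point $F(P)\in E^{(p)}(\Lambda)$ is defined over $B$, since its coordinates are $p$-th powers. More precisely, the map $\sigma:\Lambda\to B$, $a\mapsto a^p$, restricts to the Frobenius on $B$, so $\sigma^*P$ is a point of $E^{(p)}(B)$, and its image in $E^{(p)}(\Lambda)$ is $F(P)$. As $V$ is defined over $B$, the point $pP=V(F(P))$ comes from $E(B)$, and so does $pQ$. We obtain a factorization
\[
(pP,pQ):\Spec\Lambda\to\Spec B\to\mathcal E\times_{Y_0}\mathcal E .
\]
By (M1) the composite factors through the closed subscheme $Y_n$. The ideal of $B$ defining the inverse image of $Y_n$ thus vanishes in $\Lambda$, and so is zero. Hence $A_n\to\Lambda$ factors through $B$.

It remains to prove that $B=C$. If not, take $\tau:B\to k[\eps]$ as in Lemma \ref{LemNak}. Since $n\geq1$, we may apply Lemma \ref{LemDual} to
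\[
A_1\to A_n\to B\xrightarrow{\ \tau\ }k[\eps],
\]
and we find that $A_0$ is sent into $k$. The same holds for $C$, and the two generate $B$. This contradicts the surjectivity of $\tau$.
\end{proof}

\subsection*{The cusps}

Let $\pi=(1-\zeta_{p^2})^{p-1}\in\Z_p[\zeta_{p^2}]$, so that $\pi^p$ is $p$ times a unit. Through the Weil pairing, $\pi$ is a function on $X_n$ for $n\geq2$. If $S$ is a normal $\Z_p[\zeta_{p^2}]$-algebra without $p$-torsion and $g\in S$, then
\begin{equation}\label{eqInj}
g^p\in pS\ \Longrightarrow\ g\in\pi S,
\end{equation}
because $g/\pi\in S[1/p]$ has its $p$-th power in $S$.

\begin{theo}\label{TheoFinite}
Let $n\geq1$, let $\Spec R\subset X_n$ be an affine open and $\Spec R'$ its inverse image in $X_{n+1}$. Every $f\in R$ becomes a $p$-th power in $R'/p$.
\end{theo}

\begin{proof}
By \eqref{eqInj} and (M2), the $p$-th power map $\sO_{X_{n+1}}/\pi\to\sO_{X_{n+1}}/p$ is injective. Local $p$-th roots of $f$ modulo $p$ therefore glue modulo $\pi$, and the question is local on $X_{n+1}$. Away from the cusps $f$ is locally a quotient of two elements of $A_n$ with invertible denominator, and Proposition \ref{PropAffine} applies.

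Let $\Spec S\subset\Spec R'$ be an affine open on which $D_{n+1}$ has an equation $t$. By (M3), the ring $S/t$ is normal and has no $p$-torsion. It follows that $t$ is a non zero divisor in $S/p$: if $tu=pv$, then $t$ divides $v$, so $p$ divides $u$. We know that $f$ is a $p$-th power in $S[1/t]/p$, whence
\[
t^{pr}f\equiv g^p\pmod{pS}
\]
for some $g\in S$ and $r\geq0$. Take $r$ minimal. If $r>0$, then \eqref{eqInj} applied to $S/t$ gives $g=tg_1+\pi g_2$ with $g_1,g_2\in S$. Thus $g^p\equiv t^pg_1^p$ modulo $p$, and cancelling $t^p$ contradicts minimality. So $r=0$.
\end{proof}

\section{The perfectoid integral model}\label{SecModel}

\subsection*{Perfectoid formal schemes and tilde limits}

We adopt the conventions of \cite[\S2]{RC}.

\begin{definition}
A ring $R$ is \emph{integral perfectoid} if it is complete and separated for the $\varpi$-adic topology, where $\varpi$ is a non zero divisor with $p\in\varpi^pR$, and Frobenius induces a bijection $R/\varpi\to R/\varpi^p$. A formal scheme is \emph{perfectoid} if it is covered by formal spectra of such rings.
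\end{definition}

For the $p$-adic formal schemes considered here, the generic fiber $(-)_\eta$ is glued from the spaces $(\Spf R)_\eta=\Spa(R[1/p],R^+)$, with $R^+$ the integral closure of $R$ in $R[1/p]$. When $R$ is integral perfectoid and equal to $R[1/p]^\circ$, this space is affinoid perfectoid by definition.

\begin{definition}[{\cite[Def. 2.4.1]{SW}}]
Let $(\cX_n)$ be a tower of adic spaces with quasicompact and quasiseparated transition maps, and let $\cX\to\cX_n$ be compatible maps. One writes $\cX\sim\varprojlim_n\cX_n$ if
\begin{itemize}
\item[i.] the map $|\cX|\to\varprojlim_n|\cX_n|$ is a homeomorphism;
\item[ii.] $\cX$ is covered by open affinoids $U$ for which $\varinjlim\sO(W)\to\sO(U)$ has dense image, where $W$ runs over the open affinoids of the $\cX_n$ containing the image of $U$.
\end{itemize}
\end{definition}

A perfectoid tilde limit represents the functor $\varprojlim_n\mathrm{Hom}(-,\cX_n)$ on perfectoid spaces, so it is unique up to a unique isomorphism over the tower \cite[Prop. 2.4.5]{SW}. This is the sense in which the tilde limit property characterizes $\cX(Np^\infty)$.

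\begin{remark}
The reference works over a perfectoid field, but the argument is the same over $\Q_p$. Compatible maps from an affinoid perfectoid $Z$ to the $\cX_n$ give a continuous map $|Z|\to|\cX|$, which we may assume lands in some $U$ as in (ii). A finite level function bounded by $1$ on $U$ is then bounded by $1$ on $Z$. As $\sO^+(Z)$ is bounded, the map $\varinjlim\sO(W)\to\sO(Z)$ induces a unique continuous map $\sO(U)\to\sO(Z)$.
\end{remark}

\subsection*{Passage to infinite level}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\Spec R_{n_0}\subset X_{n_0}$ be any affine open. Write $\Spec R_n$ for its inverse image in $X_n$, for $n\geq n_0$. By (M2), the $R_n$ are normal noetherian rings without $p$-torsion, and the maps $R_n\to R_{n+1}$ are finite and injective. Put $R_\infty=\bigcup_nR_n$. Its completion $\widehat R_\infty$ is $p$-adically complete, has no $p$-torsion, and satisfies $\widehat R_\infty/p^s=R_\infty/p^s$ for all $s$.

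Since the transition maps are affine, $\fX(Np^\infty)$ exists as a $p$-adic formal scheme and is covered by the opens $\Spf\widehat R_\infty$. The completion of $\varinjlim_n\mathcal O_n$ is $\Z_p^{cyc}[\mu_N]$, so the Weil pairings provide the structural map.

\begin{claim}
The ring $\widehat R_\infty$ is integral perfectoid, and it contains every power bounded element of $\widehat R_\infty[1/p]$.
\end{claim}

Granting this, $\fX(Np^\infty)$ is perfectoid and $\widehat R_\infty=(\widehat R_\infty[1/p])^\circ$. In particular $\widehat R_\infty$ is integrally closed in $\widehat R_\infty[1/p]$, and $(\Spf\widehat R_\infty)_\eta$ is the affinoid perfectoid space $\Spa(\widehat R_\infty[1/p],\widehat R_\infty)$.

We check the tilde limit property on these affinoids. Completion does not change the adic spectrum \cite[Prop. 3.9]{Hub}. So for $n_0\leq n\leq\infty$, the points of $(\Spf\widehat R_n)_\eta$ are the classes of valuations on $R_n[1/p]$ which are bounded by $1$ on $R_n$ and for which every non-zero value exceeds some power of $|p|$. The topology is generated by the sets $\{|f|\leq|g|\neq0\}$ with $f,g\in R_n[1/p]$. A valuation of this kind on $R_\infty[1/p]$ is the same as a compatible system of such valuations at finite level, and each pair $f,g$ comes from a finite level. This proves (i). Condition (ii) holds because $R_\infty[1/p]$ has dense image in $\widehat R_\infty[1/p]$. Therefore
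\[
\fX(Np^\infty)_\eta\sim\varprojlim_n\cX(Np^n),
\]
and there is a unique isomorphism $\fX(Np^\infty)_\eta\cong\cX(Np^\infty)$ compatible with the maps to finite level.
\end{proof}

\begin{proof}[Proof of the Claim]
The element $\pi$ is a non zero divisor of $\widehat R_\infty$ and $(\pi^p)=(p)$. The Frobenius $R_\infty/\pi\to R_\infty/p$ is injective by \eqref{eqInj} and surjective by Theorem \ref{TheoFinite}. Hence $\widehat R_\infty$ is integral perfectoid.

For the second assertion, note that
\[
\widehat R_\infty[1/p]/\widehat R_\infty=\varinjlim_n R_n[1/p]/R_n .
\]
The transition maps on the right are injective, since $R_{n+1}$ is integral over the normal ring $R_n$. Let $x\in\widehat R_\infty[1/p]$ be power bounded. After subtracting an element of $\widehat R_\infty$, we may assume that $x$ is the image of some $y\in R_n[1/p]$. Choose $c$ such that $p^cx^s\in\widehat R_\infty$ for all $s\geq 0$. The injectivity just noted gives $R_n[y]\subset p^{-c}R_n$. As $R_n$ is noetherian, $y$ is integral over $R_n$, and so $y\in R_n$.
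\end{proof}

\subsection*{Relation with the earlier constructions}

Nothing in this subsection is needed for Theorem \ref{Main}. By Theorem \ref{TheoFinite} and \eqref{eqInj}, taking $p$-th roots is a ring homomorphism $R/p\to R'/\pi$. So for $n\geq1$ the transition map modulo $p$ factors uniquely as
\[
X_{n+1}/p\xrightarrow{\ \varphi\ }X_{n+1}/\pi\xrightarrow{\ \theta\ }X_n/p,
\]
where $\varphi$ is induced by the absolute Frobenius. For $n\geq2$, the identity $\theta^*(f^p)=f$ shows that $\varphi\circ\theta$ is the transition map modulo $\pi$. This recovers \cite[Theo. 1.9]{Lur} in the form stated in \cite[Theo. 2.3]{RC}.

\begin{remark}
Theorem \ref{TheoFinite} fails for $n=0$. Let $T$ be a formal parameter of $\mathcal E$ near a supersingular point, and let $h$ be the coefficient of $T^p$ in $[p](T)$, a local function on $Y_0$. The completed local ring $(A,\m)$ of $Y_1\otimes W(\overline\F_p)$ above this point is regular, with parameters $x=T(P)$ and $y=T(Q)$ \cite[5.3.2]{KM}. In $A[[T]]$, the series $[p](T)$ is a unit times $\prod_{a,b}(T-T(aP+bQ))$. Comparing coefficients shows that $p\in\m^{p^2-1}$, and that the initial form of $h$ in $\mathrm{gr}_\m A=\overline\F_p[x,y]$ is a non-zero scalar multiple of the coefficient of $T^p$ in $\prod_{a,b}(T-ax-by)$. Up to sign, this coefficient is
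\[
x^{p(p-1)}+(y^p-x^{p-1}y)^{p-1}.
\]
It has degree $p^2-p<p^2-1$, and it is not a $p$-th power because it contains the monomial $x^{(p-1)^2}y^{p-1}$. Hence $h$ is not a $p$-th power in $A/p$. In particular, the first assertion of \cite[Prop. 1.4]{RC} requires level $p^2$ in place of level $p$. This does not affect the statement of Theorem \ref{Main}.
\end{remark}

\end{document}
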